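\documentclass[aps,prl,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Separation of time scales and finite cutoff in the forest-fire model:\\
a proof in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-state forest-fire automaton on $\ZZ^d$, with growth
probability $p$, lightning probability $f=\theta p$ and finite fire speed.
We prove that a power-law condition $p\le c\,\theta^{a}$ separates the time
scales, in every dimension and in every steady state. All fires are then
finite, and almost every burning tree belongs to a fire in which one strike
consumes one cluster. Cluster and fire sizes have exponential tails, and the
typical fire size lies between two powers of $1/\theta$, uniformly in $p$.
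A power-law condition on $p$ is also necessary. For $d\ge2$ infinite fires
appear at large $p$, so that the model has a transition at positive $\theta$.
Our exponents are explicit bounds and are not sharp.
\end{abstract}
\pacs{05.65.+b, 02.50.-r, 64.60.ah}
\maketitle

The forest-fire automaton of Bak, Chen and Tang \cite{BCT} develops
self-sustained spiral fronts when trees grow slowly \cite{GK}. Drossel and
Schwabl \cite{DS} added lightning, and argued that the model becomes critical
when a cluster burns much faster than it regrows, and regrows much faster than
a given tree is struck. With $\theta=f/p$, and with fires lasting a time
$\theta^{-\nu'}$, the first requirement reads $p\ll\theta^{\nu'}$ \cite{CDS}.
Loreto, Pietronero, Vespignani and Zapperi \cite{LPVZ} assumed this separation
and built a real-space renormalization scheme on it, for $d=1,2$. They
concluded that $\theta$ is a relevant parameter: it imposes a cutoff on the
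clusters, which diverges as a power when $\theta\to0$.

That scheme uses a mean-field closure whose error is not controlled, and later
simulations found that simple scaling fails in the plane \cite{G02,PJ}. The
separation of time scales is itself a nontrivial assumption. It requires
lightning to keep the forest so fragmented that no front can survive, even if
fronts are present initially. Most rigorous work avoids the question by making
fires instantaneous. That model is well understood for $d=1$ \cite{BJ,BF}. For
$d\ge2$ there are constructions of the process and of a stationary law,
qualitative bounds on cluster sizes \cite{Du,St}, and planar results for times
near the percolation threshold \cite{BN}. The closest work with finite fire
speed is that of Le Cousin \cite{LC}, who found the scaling limits of a
continuous-time version in $d=1$, started from the empty lattice. We know of no
published proof of the separation for the steady state, or for any $d\ge2$.

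In this letter we prove both the separation of time scales and the relevance of
$\theta$ for the original automaton, in all dimensions. The renormalization
step is replaced by an estimate on one finite block, valid whatever fires reach
it from outside. The estimate rests on the fact that large clusters have few
points of contact, so that lightning destroys them faster than growth joins
them.

We first fix the rules. Step $t$ leads from time $t$ to time $t+1$. At each
step, every site of $\ZZ^d$ independently receives a \emph{growth mark} with
probability $p$ and a \emph{lightning mark} with probability $f$. Then
{\bf i)} burning sites are emptied; {\bf ii)} trees next to a burning site
start to burn; {\bf iii)} empty sites with a growth mark become trees;
{\bf iv)} trees with a lightning mark start to burn. Nothing else changes. In
particular, two burnings of a site are always separated by a growth mark.

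We assume $0<\theta\le1/2$. A \emph{steady state} is any stationary version of
the process, defined for all $t\in\ZZ$. One exists by compactness, and we
assume neither uniqueness nor translation invariance. Distances are graph
distances. The constants $c,C>0$ depend only on $d$ and may change from line to
line.

Two burning points $(x,t)$ and $(y,s)$ are \emph{linked} if $|x-y|\le1$ and
$|t-s|\le1$. A \emph{fire} $F$ is a connected component of burning points, so
that overlapping fires count as one. Its size $|F|$ is its number of points,
and its duration $T(F)\le|F|$ is the number of times at which it burns. A fire
is \emph{simple} if it consists of one lightning strike consuming one finite
tree cluster, with no tree growing on or next to that cluster in the meantime.
A simple fire has exactly the effect postulated in the instantaneous model. We
write $\PP_*$ for a steady state conditioned on $(0,0)$ being burning, $F$ for
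the fire of that point, and $\mathcal C$ for the tree cluster of the origin.

\medskip\noindent{\bf Theorem 1.} \emph{Let $d\ge1$, $a=180d^3$ and $b=61d^3$.
There is $c_0=c_0(d)\in(0,1]$ such that, if $p\le c_0\theta^{a}$, every steady
state satisfies, for all $n\ge1$,}
\begin{align}
\PP(|\mathcal C|\ge n)&\le C\exp(-c\,\theta^{b}n),\label{t1}\\
\PP_*(|F|\ge n)&\le C\exp(-c\,\theta^{b}n),\label{t2}\\
\PP_*\big(F\text{ is simple and }T(F)\le p^{-1/3}\big)&\ge1-Cp^{1/20}.\label{t3}
\end{align}
\emph{In particular all fires are almost surely finite. The bound (\ref{t1})
also holds from any initial configuration, at all times
$t\ge3\lceil1/p\rceil$.}

\medskip\noindent{\bf Theorem 2.} \emph{For all $d\ge1$ and all $p$, in every
steady state,}
\begin{equation}
\PP_*\left(T(F)\ge c\min\Big\{\frac1p,\
\frac{\theta^{-1/(d+1)}}{\ln(1/\theta)}\Big\}\right)\ge\frac12 .\label{t4}
\end{equation}

\noindent{\bf Theorem 3.} \emph{There is $p_0<1$ such that, for $d\ge2$,
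$p\ge p_0$ and any $f>0$, every steady state almost surely contains an infinite
fire.}

\medskip
We begin with the lower bound, since it also supplies an estimate on the fire
density $\rho=\PP((0,0)\text{ is burning})$ that is needed later. The first
half of the argument uses the invasion of an unburnt region, in the spirit of
\cite{Vo}.

\medskip\noindent\emph{Proof of Theorem 2.} Put $R=\theta^{-1/(d+1)}$,
$\ell=\ln(1/\theta)$, $r=\lceil R\rceil$, $u=\lceil A_0\ell/p\rceil$ and
$t_*=4(r+1)u$, where $A_0$ is a large constant. Split the first $t_*$ steps into
intervals of length $u$. Except with probability $Cr^{d+1}e^{-pu}\le1/4$, every
site within distance $r$ of the origin has a growth mark in every interval.

Suppose that this holds and that the origin does not burn during $[0,t_*]$. A
site of the ball that does not burn during $[s,s']$ is a tree during
$[s+2u,s']$, so its neighbors do not burn during $[s+2u,s'-1]$. By induction,
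the sites at distance $j\le r$ are trees during $[2(j+1)u,t_*-j]$. The whole
ball therefore consists of trees during a fixed interval of at least $ru$ steps,
and has no lightning mark in it. This has probability at most
$\exp(-cfr^{d+1}u)\le e^{-cA_0\ell}\le1/4$. Hence $(t_*+1)\rho\ge1/2$, that is,
\begin{equation}
\rho\ge\frac{cp}{R\ell}\ge c\,p\,\theta .\label{rho}
\end{equation}

Now let $1\le n\le1/p$. Suppose that the origin burns at a time in $[0,n)$, in
a fire of duration at most $n$. Tracing the ignitions backwards, we find a
lightning mark within distance $n$, at a step in $[-n,n)$. Such a mark exists
with probability at most $2n(3n)^df$. The origin burns at most $1+g$ times in
$[0,n)$, where $g$ counts its growth marks in these steps. Since $g$ is
independent of the lightning marks and $\EE g\le1$, stationarity gives
$n\rho\,\PP_*(T(F)\le n)\le4n(3n)^df$. By (\ref{rho}),
$\PP_*(T(F)\le n)\le C(n/R)^d\ell$, which is at most $1/2$ for $n\le cR/\ell$.
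As $T(F)\ge1$ always, this proves (\ref{t4}). \hfill$\square$

\medskip
We now set up the block. Let $C_0$ be a large constant, and $L$ an integer with
\begin{equation}
C_0\,\theta^{-60d^2}\le L\le p^{-1/(3d)} .\label{L}
\end{equation}
Such integers exist under the hypothesis of Theorem 1 if $c_0$ is small. Put
\begin{equation}
\eps=L^{-1/(30d)},\qquad m_0=\eps^{-8d},\qquad N=\lceil1/p\rceil,
\qquad D=2d+1 .
\end{equation}
For large $C_0$ we have $\eps\le1/2$, $\eps\le C_0^{-1/(30d)}\theta^{2d}$ and
$p\le\eps^{8d}$. Let $B=[-L,2L)^d\cap\ZZ^d$ and $V=|B|=(3L)^d$. Let $\Lambda$
be the set of sites of $B$ whose neighbors all lie in $B$.

We run the automaton in $B$ for $5N$ steps from an arbitrary fixed
configuration. The exterior acts through \emph{inputs}
$I_t\subset B\setminus\Lambda$: a tree in $I_t$ at time $t$ burns at time
$t+1$. Let $O_t$ be the set of sites of $B$ burning at time $t$, and call
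$(O_0,\dots,O_t)$ the \emph{record} at time $t$. We allow $I_t$ to be any
deterministic function of this record, and call such a choice a \emph{feedback
rule}. The real exterior is of this form once its initial state and its marks
are fixed, because it senses $B$ only through burning sites. All estimates
below are uniform in the feedback rule and in the initial configuration.

Within the block, a \emph{cluster} is a connected component of the trees in
$\Lambda$. It is \emph{live} if none of its neighbors is burning. We shall use
the following fact.
\begin{quote}
$(\ast)$ Suppose that $y$ belongs to a live cluster $P$ at time $t$ and has
been a tree since time $s$. Then no neighbor of $y$ burns during $[s,t]$, and
the cluster of $y$ at time $s$ is contained in $P$.
\end{quote}
Indeed, a neighbor burning before time $t$ would have ignited $y$, and none
burns at time $t$. So the neighbors of $y$ in $\Lambda$ that were trees at time
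$s$ have remained trees and lie in $P$, and we can iterate.

In place of a mean-field closure we use an exact factorization. It is a lattice
counterpart of the description of the mean-field forest fire by ages, due to
Crane, R\'ath and Yeo \cite{CRY}.

\medskip\noindent{\bf Lemma 1.} \emph{Given the record at time $s$, the states
of the sites at time $s$ are independent. Let $q_z$ be the conditional
probability that $z\in\Lambda$ is a tree. If $z$ does not burn during $[s-u,s]$
and its neighbors do not burn during $[s-u,s)$, then $q_z\ge1-e^{-pu/2}$.}

\medskip\noindent\emph{Proof.} Fix a possible record; this fixes the inputs.
Evolve each site separately with its own marks, reading from the record whether
it has a burning neighbor. By induction on time, the true process produces the
record if and only if each of these single-site processes burns at exactly the
recorded times. In that case they agree with the true process. The conditions
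involve disjoint sets of marks, which proves independence.

In a step that starts with no burning neighbor, and in which $z$ burns neither
before nor after, Bayes' rule changes $q_z$ into $q'_z$ with
\[
1-q'_z=\frac{(1-q_z)(1-p)}{1-q_zf}\le(1-q_z)(1-p/2),
\]
because $f\le p/2$. Iterating gives the bound. \hfill$\square$

\medskip
Let $W_m(t)$ be the total size of the live clusters of size at least $m$ at
time $t$. Let $K_m(t)$ be the number of \emph{contacts} between them, that is,
of empty sites of $\Lambda$ adjacent to at least two of them.

\medskip\noindent{\bf Lemma 2.} \emph{Fix $t\ge N$. Except with probability
$CVe^{-1/\eps}$, we have $K_m(t)\le C\eps\,W_m(t)$ for all $m\ge m_0$.}

\medskip
For independent percolation, bounds of this type go back to Aizenman, Kesten
and Newman \cite{AKN,GGR}, whose argument we adapt in step (a). It fails at
sites with small $q_z$, which lie next to a recent fire. Steps (b) and (c)
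handle these sites by examining each contact at an earlier time, when its
neighborhood had long been quiet.

\medskip\noindent\emph{Proof.} We may assume $Ve^{-1/\eps}\le1$.

(a) Fix a time $s$ and $0<\beta\le1$. We claim that the following holds except
with probability $4Ve^{-1/\eps}$. For every family of clusters at time $s$,
each of size at least $\eps^{-3}/\beta$ and of total size $w$, at most
$C\eps w$ empty sites $z\in\Lambda$ with $q_z\ge\beta$ are adjacent to two
members of the family.

Condition on the record at time $s$. For $z\in\Lambda$ put
$X_z=\mathbf 1\{z\text{ is a tree}\}/q_z-1$ if $q_z\ge\beta$, and $X_z=0$
otherwise. By Lemma 1 these variables are independent and centered, with
$|X_z|\le1/\beta$ and $\EE X_z^2\le1/\beta$. For $h=\pm\eps\beta$, the
inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$\EE e^{hX_z}\le e^{\eps^2\beta}$. Write $S(A)=\sum_{z\in A}X_z$.

For a fixed nonempty $A\subset\Lambda$, reveal the sites of $A$, and then, one
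at a time, all neighbors in $\Lambda$ of revealed trees. Let $\bar A$ be the
revealed set. Each revealed site multiplies
$\exp(hS-\eps^2\beta\cdot\#\text{revealed})$ by a factor of conditional mean at
most one, so $\EE\exp(hS(\bar A)-\eps^2\beta|\bar A|)\le1$. By Markov's
inequality,
\begin{equation}
|S(\bar A)|\le\eps|\bar A|+\frac{|A|}{\eps^2\beta}
\qquad\text{for all }A,\label{S}
\end{equation}
except with probability $2\sum_{A\ne\emptyset}e^{-|A|/\eps}\le4Ve^{-1/\eps}$.

Given a family, let $A$ contain one site from each member, so that
$|A|\le\eps^3\beta w$. The sets $\overline{\{x\}}$, $x\in A$, are the members
together with their boundaries in $\Lambda$. Their union is $\bar A$ and their
sizes sum to at most $Dw$. They overlap only at sites without a tree, where
$X_z=-\mathbf 1\{q_z\ge\beta\}$. The number of sites in the claim is therefore
at most $S(\bar A)-\sum_{x\in A}S(\overline{\{x\}})$, and by (\ref{S}) this is
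at most $(2D+2)\eps w$.

(b) Fix $s<t$ and $\gamma\ge p(t-s)$. Let $M$ be the set of sites of $B$ with a
growth mark at a step in $[s,t)$. Let $\mu(P)$ count the sites of $M$ within
distance two of $P$. We claim that, except with probability $Ve^{-1/\eps}$,
every live cluster $P$ at time $t$ satisfies
\begin{equation}
\mu(P)\le C\gamma|P|+1/\eps .\label{mu}
\end{equation}

Condition on the configuration at time $s$, of which $M$ is independent. Call a
connected set $P\subset\Lambda$ \emph{admissible} if the following holds:
whenever $y\in P$ and $y'\in\Lambda$ are adjacent and neither is in $M$, we have
$y'\in P$ exactly when $y'$ is a tree at time $s$. By $(\ast)$, live clusters
at time $t$ are admissible.

Grow a random set from a root $x\in\Lambda$, processing its sites one at a
time. To process $y$, reveal $M$ within distance two of $y$, and decide for
each undecided neighbor $y'\in\Lambda$ whether to include it. Use the
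admissibility rule if $y,y'\notin M$, and a fair coin otherwise. Given $M$,
this procedure returns any admissible $P\ni x$ with probability at least
$2^{-D\mu(P)}$, since each site of $M$ accounts for at most $D$ coins.

At most $D^2|P|$ sites are revealed, and each belongs to $M$ with conditional
probability at most $\gamma$. As in (a), the returned set satisfies
$\EE\exp(\kappa\mu(P)-e^\kappa\gamma D^2|P|)\le1$ for any $\kappa>0$. The choice
$\kappa=1+D\ln2$ yields
\[
\EE\sum_{P\ni x\text{ admissible}}\exp\big(\mu(P)-C\gamma|P|\big)\le1 .
\]
Markov's inequality and a sum over $x$ prove (\ref{mu}).

(c) Put $J=2d-1$. For $0\le j\le J$ define $\gamma_j=\eps^{4j+1}$ and
$s_j=t-\lfloor\gamma_j/p\rfloor$. For $1\le j\le J$ define
\[
\beta_j=\gamma_{j-1}/8,\qquad m_j=\eps^{-3}/\beta_j=8\eps^{-4j}<m_0 .
\]
Since $p\le\gamma_J/8$, we have $0\le s_0<\dots<s_J<t$ and
$p(s_j-s_{j-1})\ge\gamma_{j-1}/2$. Assume the conclusion of (a) for each pair
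$(s_j,\beta_j)$, and that of (b) for each pair $(s_j,\gamma_j)$, writing $\mu_j$
for the corresponding count. This excludes probability at most $CVe^{-1/\eps}$.

Fix $m\ge m_0$, let $U$ be the union of the live clusters of size at least $m$
at time $t$, and put $W=|U|$. As $\gamma_jm_0\ge1/\eps$, the bound (\ref{mu})
gives $\mu_j(U)\le C\gamma_jW$. We discard two kinds of contact $z$.

First, discard $z$ if it or one of its neighbors has a growth mark in
$[s_0,t)$. There are at most $D\mu_0(U)\le C\eps W$ such contacts.

Second, discard $z$ if, for some $j\ge1$, it is adjacent to a cluster $Q$ of
time $s_j$ with $Q\subset U$ and $|Q|<m_j$. Such a $Q$ is a proper subset of a
cluster of $U$, so it is adjacent to a site of $U$ that has grown since $s_j$.
There are thus at most $2d\,\mu_j(U)$ such clusters, and at most
$Cm_j\gamma_jW\le C\eps W$ such contacts for each $j$.

A remaining contact $z$ has neighbors $y,y'$ in different clusters of $U$.
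Both have been trees since $s_0$. By $(\ast)$, $z$ does not burn during
$[s_0,t]$, so it is empty throughout. Each of its other $2d-2$ neighbors burns
at most once in this period. Hence one of the $2d-1$ intervals $[s_{j-1},s_j)$
contains no burning of any neighbor. At the end $s_j$ of that interval, Lemma 1
gives $q_z\ge1-e^{-\gamma_{j-1}/4}\ge\beta_j$.

By $(\ast)$ again, $y$ and $y'$ lie at time $s_j$ in distinct clusters contained
in $U$. Both have size at least $m_j$, since $z$ was not discarded. Apply (a) to
the family of all clusters of time $s_j$ that are contained in $U$ and have size
at least $m_j$. This is allowed because (a) holds for all families at once. It
leaves at most $C\eps W$ contacts for each $j$. \hfill$\square$

\medskip
We can now balance growth against lightning. Call a time $t$ \emph{busy} if
$O_t\neq\emptyset$ or if $I_t$ contains a tree. Call the block \emph{good} if
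\begin{quote}
(G1) no step has more than one mark in $B$, and no step starting at a busy time
has any;

(G2) at all times in $[2N,5N]$, all live clusters have size less than $L$.
\end{quote}
Otherwise it is \emph{bad}.

\medskip\noindent{\bf Lemma 3.} \emph{If $C_0$ is large enough, the block is bad
with probability at most $\delta=CL^{-2d/5}$.}

\medskip\noindent\emph{Proof.} Some step has two marks with probability at most
$CN(pV)^2\le CpV^2$. The expected number of burning points in the block is at
most $V+5NpV\le CV$, and the number of busy times is at most twice the number
of burning points. Whether $t$ is busy is decided before the marks of step $t$
are drawn. So (G1) fails with probability at most $CpV^2\le CL^{-d}$.

For (G2), put $k=2d$ and consider the sums over live clusters
\[
Y_t=\sum_P|P|^k,\qquad Z_t=\sum_P|P|^{k+1}.
\]
What remains of a cluster that is not live is again adjacent to burning sites
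one step later. Hence a step without marks cannot increase $Y$. If the only
mark is a lightning mark, $Y$ does not increase, and it drops by at least
$|P|^k$ when the mark falls on a live cluster $P$. If the only mark is a growth
mark, $Y$ can increase only when the mark is at an empty site $z\in\Lambda$, and
then by at most
\[
\Gamma(z)=\Big(1+\sum_in_i\Big)^k-\sum_in_i^k\le C(1+n_1)^{k-1}(1+n_2).
\]
Here $n_1\ge n_2\ge\dots$ are the sizes of the live clusters adjacent to $z$,
completed by zeros.

Let $\eta=c_1\theta$ with $c_1\le1$ a small constant, and $n_0=m_0/\eta$. We sum
$\Gamma(z)$ over three classes of sites, on the event of Lemma 2. The sites with
$n_1\le n_0$ contribute at most $CVn_0^k$. A site with $n_1>n_0$ and
$n_2\le\eta n_1$ has $\Gamma(z)\le C\eta n_1^k$. A cluster $P$ has at most
$2d|P|$ neighbors, so these sites contribute at most $C\eta Z_t$. Every other
site has $n_2>m_0$ and $\Gamma(z)\le C\eta^{1-k}n_2^k$, and Lemma 2 gives
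\[
\sum_{z:\,n_2\ge m_0}n_2^k
=\sum_{m\ge1}\big(m^k-(m-1)^k\big)K_{\max(m,m_0)}
\le C\eps\sum_{m\ge1}\big(m^k-(m-1)^k\big)W_m=C\eps Z_t .
\]
Recall that $\eps\le C_0^{-1/(30d)}\theta^k$. Choosing first $c_1$ small and then
$C_0$ large, we obtain
\begin{equation}
\sum_z\Gamma(z)\le C(\eta+\eps\eta^{1-k})Z_t+CVn_0^k
\le\frac\theta4Z_t+CVn_0^k .\label{gain}
\end{equation}
Outside the event of Lemma 2 we use $\sum_z\Gamma(z)\le V^{k+1}$. This adds at
most $CV^{k+2}e^{-1/\eps}\le C$ in expectation.

Let $\tilde Y_t,\tilde Z_t$ equal $Y_t,Z_t$ if no step before $t$ had two marks,
and zero otherwise. A given lightning mark is the only mark of its step with
probability at least $f(1-2pV)\ge f/2$. Since $p\theta=f$, we get for $t\ge N$
\begin{equation}
\EE\big[\tilde Y_{t+1}\mid\text{past}\big]\le\tilde Y_t-\frac f4\tilde Z_t+\Delta_t,
\qquad \Delta_t\ge0,\quad\EE\Delta_t\le CpVn_0^k .\label{drift}
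\end{equation}
Separating the clusters smaller than $n_0$ shows that $Z_t\ge n_0Y_t-Vn_0^k$.
Moreover $n_0\le C\eps^{-9d}=CL^{3/10}$, so that $pm_0\le fn_0\le1$. Therefore
\[
\EE\tilde Y_{t+1}\le(1-pm_0/4)\,\EE\tilde Y_t+CpVn_0^k .
\]
Starting from $\tilde Y_N\le V^k$, we find
$\EE\tilde Y_{2N}\le e^{-m_0/4}V^k+CVn_0^k\le CVn_0^k$. Finally, apply
(\ref{drift}) up to the first time in $[2N,5N]$ at which $\tilde Y_t\ge L^k$.
By optional stopping,
\[
\PP\Big(\max_{2N\le t\le5N}\tilde Y_t\ge L^k\Big)
\le L^{-k}\Big(\EE\tilde Y_{2N}+\sum_{t=2N}^{5N-1}\EE\Delta_t\Big)
\le\frac{CVn_0^k}{L^k}\le CL^{-2d/5}.
\]
On (G1) we have $\tilde Y=Y$, and the lemma follows. \hfill$\square$

\medskip
Inside a good block the automaton behaves like the instantaneous model. Call
$[0,L)^d\times[3N,4N)$ the \emph{cell} of the block.

\medskip\noindent{\bf Lemma 4.} \emph{If the block is good, every tree cluster of
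$\ZZ^d$ meeting its cell has size less than $L$, and every fire meeting its
cell is simple and has size less than $L$.}

\medskip\noindent\emph{Proof.} By (G1), nothing grows during a run of times with
$O_t\ne\emptyset$, so such a run has length at most $V<N$. For $(x,t)$ in the
cell, let $t'\le t\le t''$ be the nearest times at which nothing burns in $B$.
They lie in $[2N,5N]$. If $t'<t$, the burning at time $t'+1$ is caused either
by an input or by lightning. In both cases (G1) excludes a growth mark at step
$t'$. So nothing grows in $B$ between $t'$ and $t''$.

If $x$ is a tree or is burning at time $t$, it thus belongs to a cluster $P$ at
time $t'$. This cluster is live, so $|P|<L$ by (G2). Then all neighbors of $P$
lie in $\Lambda$, and the sites bordering $P$ are empty throughout $[t',t'']$.
Hence the tree cluster of $x$ in $\ZZ^d$ at time $t$ is contained in $P$.

If $x$ burns at time $t$, then $P$ was ignited by lightning, necessarily by the
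single mark of step $t'$. It burns completely before time $t''$. Nothing else
burns on or next to $P$ during $[t',t'']$, so these points form an entire fire.
\hfill$\square$

\medskip
Different blocks communicate through their fires and are not independent. The
next lemma shows that they nevertheless obey a product bound. It is an instance
of the product principle for winning independent games \cite{MPR}.

\medskip\noindent{\bf Lemma 5.} \emph{Run the automaton on $\ZZ^d$ from any
configuration. Then $g$ blocks with disjoint boxes and the same time window are
all bad with probability at most $\delta^g$.}

\medskip\noindent\emph{Proof.} Fix all marks outside the boxes. The input of each
box at time $t$ is then a function of the $g$ records at time $t$. For box $i$
and a complete transcript $\sigma=(O_0,I_0,O_1,\dots,I_{5N-1},O_{5N})$, let
$v_i(\sigma)$ be the probability that the box, driven by these fixed inputs,
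produces these outputs and is bad. For a shorter transcript ending in $O_t$,
define recursively
\[
v_i(\sigma)=\max_{I_t}\sum_{O_{t+1}}v_i(\sigma,I_t,O_{t+1}).
\]
Then $v_i(O_0)$ is the probability of being bad under the maximizing feedback
rule, so $v_i(O_0)\le\delta$ by Lemma 3.

The marks of different boxes are independent. The probability that all blocks
are bad is therefore the sum of $\prod_iv_i(\sigma_i)$ over all complete
records, with the inputs determined by the records. Sum over the last outputs,
bound each factor by its maximum over the last input, and repeat. The result is
at most $\prod_iv_i(O_0)\le\delta^g$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.} Tile space-time by the cells
$(Lv+[0,L)^d)\times[nN,(n+1)N)$, with $(v,n)\in\ZZ^{d+1}$. Each is the cell of a
translated block, and we call it bad if that block is bad. Among any $g$ cells,
at least $g/(5\cdot3^d)$ have indices congruent modulo $(3,\dots,3,5)$, and
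their blocks use disjoint sets of marks. By Lemma 5 and the Markov property,
all $g$ cells are bad with probability at most $\delta^{g/(5\cdot3^d)}$.

Call two cells adjacent if their indices differ by at most one in each
coordinate. At most $C^g$ connected sets of $g$ cells contain a given cell. If
$C_0$ is large, the component $\mathcal K$ of bad cells containing the cell
$(0,0)$ therefore satisfies
\begin{equation}
\PP(|\mathcal K|\ge g)\le C^g\delta^{g/(5\cdot3^d)}\le e^{-g}.\label{K}
\end{equation}

Take $L=\lceil C_0\theta^{-60d^2}\rceil$. By Lemma 4, a tree cluster of size at
least $L$ meets only bad cells. So $\PP(|\mathcal C|\ge n)\le e^{-n/L^d}$ for
$n\ge L$, which gives (\ref{t1}). This uses only one layer of cells, whose
blocks start $3N$ steps before the layer. It thus applies to any initial
configuration once $t\ge3N$.

A fire of size at least $L$ also meets only bad cells. A cell contains at most
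$L^d$ burning points plus one for each of its growth marks. The number of these
marks is binomial with mean at most $2L^d$. For a large constant $A_1$, a fixed
set of $g$ cells has more than $A_1gL^d$ growth marks with probability at most
$\exp(-(A_1-4)gL^d)$. Summing over connected sets, we see that, except with
probability $e^{-g}$, no connected set of $g$ cells containing $(0,0)$ has more
than $(A_1+1)gL^d$ burning points. Let $E_n$ be the event that the origin burns
during $[0,N)$ in a fire of size at least $n$. With (\ref{K}) we obtain
\begin{equation}
\PP(E_n)\le C\exp(-cn/L^d).\label{En}
\end{equation}

It remains to condition on a burning origin. Consider any property of fires,
and let $E$ be the event that the origin burns during $[0,N)$ in a fire with
this property. The number of burnings of the origin in $[0,N)$ is at most one
plus its number of growth marks, so it has a bounded second moment. By
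stationarity, the Cauchy--Schwarz inequality and (\ref{rho}),
\begin{equation}
\PP_*(F\text{ has the property})\le\frac{C\,\PP(E)^{1/2}}{N\rho}
\le\frac C\theta\,\PP(E)^{1/2}.\label{palm}
\end{equation}
With (\ref{En}) this gives
$\PP_*(|F|\ge n)\le C\theta^{-1}\exp(-c\,\theta^{60d^3}n)$. Since
$\min(1,x)\le x^\theta$ and $(C/\theta)^\theta\le C$, we obtain (\ref{t2}). The
same bound applies at every site, so all fires are finite.

For (\ref{t3}) take instead $L=\lfloor p^{-1/(3d)}\rfloor$, for which
$\delta\le Cp^{2/15}$. By Lemma 4 and (\ref{palm}), $F$ is simple and of size
less than $L\le p^{-1/3}$, except with $\PP_*$-probability
$C\theta^{-1}p^{1/15}$. This is at most $Cp^{1/20}$ because
$\theta\ge p^{1/180}$. \hfill$\square$

\medskip
We turn to the opposite side of the phase diagram, where we use Toom's
stability theorem \cite{To}, in the form of Theorem 2 and Proposition 3 of
\cite{SST}. Consider a nonconstant monotone local rule on $\{0,1\}^{\ZZ^2}$.
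Suppose that the convex hulls of its minimal one-sets have empty intersection;
these are the minimal sets of ones that force the output $1$. Start from all
ones, and reset each output to $0$ independently with probability $\zeta$. The
theorem states that the limiting density of ones tends to $1$ as $\zeta\to0$.

\medskip\noindent\emph{Proof of Theorem 3.} Work in the plane spanned by $e_1$
and $e_2$. Define the \emph{open} points as the largest solution of the
following recursion. The point $(y,t)$ is open if $y$ has a growth mark at step
$t-1$ and, for each $s\in\{t-1,t,t+1\}$, at least one of $(y+e_1,s)$ and
$(y+e_2,s)$ is open. This solution is the decreasing limit, as $n\to\infty$, of
those obtained by declaring all points with $y_1+y_2=n$ open.

Read $-(y_1+y_2)$ as time and $(y_1,t)$ as position. The recursion is then a
monotone automaton on $\ZZ^2$ with noise $\zeta=1-p$. Two of its minimal
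one-sets are $\{0\}\times\{-1,0,1\}$ and $\{1\}\times\{-1,0,1\}$, and their
convex hulls are disjoint. By Toom's theorem there is $p_0<1$ such that, for
$p\ge p_0$, each point is open with probability at least $5/6$.

Suppose that a neighbor of $y$ burns at time $t$ and that $(y,t)$ is open. If
$y$ is a tree at time $t$, it burns at $t+1$. If it is empty at time $t$, it was
burning at $t-1$, since otherwise its growth mark would have filled it. So $y$
burns at some time $s\in\{t-1,t,t+1\}$, in the same fire. One of $(y+e_1,s)$ and
$(y+e_2,s)$ is open, and the argument repeats forever. The fire is infinite.

A growth mark at the origin at step $0$, together with lightning marks there at
steps $0$ and $1$, forces the origin to burn at some time $t\in\{0,1,2\}$.
Independently of these marks, the three points $(e_1,t)$ are all open with
probability at least $1/2$. This pattern of marks thus has positive
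probability. By ergodicity of the marks, some translate of it occurs almost
surely. \hfill$\square$

\medskip
The three regimes are collected in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}\hline\hline
Region & Dimension & Behavior of every steady state\\ \hline
$p\le c_0\theta^{180d^3}$ & $d\ge1$ &
fires finite, and simple with probability $1-O(p^{1/20})$;\\
& & median size between $c\,\theta^{-1/(d+1)}/\ln(1/\theta)$ and
$C\theta^{-61d^3}$\\ \hline
$p\ge\theta^{1/(d+1)}\ln(1/\theta)$ & $d\ge1$ &
median duration at least $c/p$: no separation\\ \hline
$p\ge p_0$ & $d\ge2$ & an infinite fire exists\\ \hline\hline
\end{tabular}
\caption{Summary of the results. Probabilities and medians refer to the fire of
a burning tree, that is, to the law $\PP_*$.}
\label{tab}
\end{table}

In conclusion, the picture proposed in \cite{LPVZ} holds for the full automaton
in the following precise form. Below a power-law curve in the $(p,\theta)$
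plane, lightning removes all self-sustained activity and the time scales
separate. There the cutoff is finite for every $\theta>0$, and the typical fire
size is confined between two powers of $1/\theta$ that do not involve $p$.
Above a second power-law curve the separation fails. For $d\ge2$, every line of
constant $\theta\le1/2$ passes from a phase of finite fires to a phase with
infinite ones, so that infinite fires do not require $\theta=0$.

Our bounds do not determine the critical exponents, and do not show that they
exist. The values of $a$ and $b$ are far larger than simulations suggest. We
also leave open whether the steady state is unique, and whether the phase of
infinite fires extends to arbitrarily small $p$ as $\theta\to0$.

\end{document}
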